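\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\su}{\subseteq}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title{Rainbow matchings in hypergraphs: tight bounds for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many matchings of size $t$ can an $r$-uniform hypergraph have without a rainbow matching of size $t$? Pohoata, Sauermann and Zakharov answered this question of Aharoni and Berger up to a factor $r^{O(r)}$ for fixed $r$, and up to a factor $e^{O(\sqrt r)}$ for fixed $t$.

We answer it up to an absolute constant factor, simultaneously for all $r\ge 3$ and $t\ge 2$. The maximum has order $\binom{tr}{r}$, and it has order $t^r$ if the hypergraph is required to be $r$-partite. We also show that these two expressions are asymptotically exact when $r\to\infty$ and $t\ge r^C$, for an absolute constant $C$, but not when $r$ is fixed.
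\end{abstract}

\section{Introduction}

A transversal in a Latin square is a perfect matching of a properly edge-colored complete bipartite graph that uses no color twice. This point of view has led to many questions about choosing disjoint edges from different matchings. We study one of the basic such questions for hypergraphs.

Let $M_1,\dots,M_N$ be matchings in an $r$-uniform hypergraph. They may share edges or coincide, and we call the indices $1,\dots,N$ \emph{colors}. A \emph{rainbow matching} of size $t$ consists of pairwise disjoint edges $e_1\in M_{j_1},\dots,e_t\in M_{j_t}$ with $j_1,\dots,j_t$ distinct. The following problem originates in the work of Aharoni and Berger \cite{AB}.

\begin{problem}\label{problem}
Find the largest number $F(r,t)$ of matchings of size $t$ in an $r$-uniform hypergraph that have no rainbow matching of size $t$. Find the corresponding number $f(r,t)$ for $r$-partite $r$-uniform hypergraphs.
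\end{problem}

For graphs the answer is linear in $t$: we have $f(2,t)=2t-2$ by \cite{AB,Drisko} and $F(2,t)\le 3t-4$ by \cite{ABKK}. For larger $r$, bounds of Alon \cite{Alon} and of Glebov, Sudakov and Szab\'o \cite{GSS} were followed by the estimate $F(r,t)\le (t-1)\binom{tr}{r}$ of Munh\'a Correia, Sudakov and Tomon \cite{CST}. Pohoata, Sauermann and Zakharov \cite{PSZ} then proved that for $r\ge3$
\begin{equation}\label{eq-old-r}
(3r)^{-r}\,t^r\le f(r,t)\le F(r,t)\le (r+1)^r\,t^r,
\end{equation}
and that for fixed $t$
\begin{equation}\label{eq-old-t}
t^{r-O(\sqrt r)}\le f(r,t)\le (t-1)t^r\qquad\text{and}\qquad F(r,t)\ge e^{-O(\sqrt r)}\binom{tr}{r}.
\end{equation}
They also asked what happens when $r$ and $t$ both grow, and gave constructions that are tight up to polynomial factors for $r=t$. To our knowledge, these are the best previous bounds for $r,t\ge 3$.

Our main result solves Problem \ref{problem} up to an absolute constant factor for all $r\ge3$ and $t\ge2$.

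\begin{theorem}\label{thm-main}
There is an absolute constant $c>0$ such that for all $r\ge 3$ and $t\ge 2$,
\[c\,t^r\le f(r,t)<t^r\qquad\text{and}\qquad c\binom{tr}{r}\le F(r,t)<\binom{tr}{r}.\]
\end{theorem}

This improves both sides of (\ref{eq-old-r}), and it removes the losses $t-1$ and $e^{O(\sqrt r)}$ in (\ref{eq-old-t}). It also shows that $F(r,t)$ exceeds $f(r,t)$ by a factor exponential in $r$, uniformly in $t$.

The upper bounds have a short proof, based on the exterior algebra encoding from \cite{CST} and its $r$-partite version from \cite{PSZ}. It was shown in \cite{PSZ} that the factor $t-1$ cannot be avoided in the analogous problem for arbitrary multilinear forms. We get past this by using that our form vanishes when an edge is repeated. The lower bounds take more work. They combine three constructions, the main one of which uses error-correcting codes to make consecutive edges of a perfect matching agree on a message.

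Theorem \ref{thm-main} raises the question whether its upper bounds are asymptotically exact for large $t$. The answer is yes if $r$ grows, and no if $r$ is fixed.

\begin{theorem}\label{thm-asymptotic}
There is an absolute constant $C$ such that for all $r\ge 3$ and $t\ge r^C$,
\[1-\frac{C}{r^{1/3}}\le \frac{f(r,t)}{t^r}\le 1-\frac1{2r^2}\qquad\text{and}\qquad
1-\frac{C}{r^{1/3}}\le \frac{F(r,t)}{\binom{tr}{r}}\le 1-\frac1{2r^2}.\]
\end{theorem}

In particular, $f(r,t)\sim t^r$ and $F(r,t)\sim\binom{tr}{r}$ whenever $r\to\infty$ and $t\ge r^C$, so the upper bounds in Theorem \ref{thm-main} cannot be improved by any absolute constant factor. The lower bounds in Theorem \ref{thm-asymptotic} use the nearly complete graphs with large induced matchings of Alon, Moitra and Sudakov \cite{AMS}.

\textit{Notation.} We treat $F$ (the \emph{general setting}) and $f$ (the \emph{partite setting}) together. Write $[n]=\{1,\dots,n\}$, and view $[t]\times[r]$ as an array with $t$ rows and $r$ columns. Let $K=K(r,t)$ be the hypergraph on this vertex set whose edges are all $r$-sets in the general setting, and all $r$-sets with one vertex in each column in the partite setting. Its number of edges $D=D(r,t)$ is $\binom{tr}{r}$ or $t^r$, respectively. In both settings the rows are edges, each vertex lies in $D/t$ edges, and deleting the vertices of an edge leaves a copy of $K(r,t-1)$.

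\textit{Organization.} Section \ref{sect-upper} contains the upper bounds in both theorems. The lower bounds in Theorems \ref{thm-main} and \ref{thm-asymptotic} are proved in Sections \ref{sect-all} and \ref{sect-large}, respectively.

\section{Upper bounds}\label{sect-upper}

Throughout this section, $M_1,\dots,M_N$ are matchings of size $t$, in either setting, with no rainbow matching of size $t$.

\subsection{Proof of the upper bounds in Theorem \ref{thm-main}}

Let $U=\mathbb{R}^{tr}$. In the general setting, assign vectors in $U$ to the vertices of the matchings so that any at most $tr$ of them are linearly independent. In the partite setting, write $U=U_1\oplus\dots\oplus U_r$ with $\dim U_c=t$, and assign vectors in $U_c$ to the vertices of the $c$-th part so that any at most $t$ of them are independent. Call $u_1\wedge\dots\wedge u_r\in\bigwedge^rU$ a \emph{simple vector}, where in the partite setting we require $u_c\in U_c$ for all $c$. The simple vectors span a space $V$ of dimension $D$.

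For an edge $e$, let $x(e)\in V$ be the wedge product of the vectors assigned to its vertices. Then $x(e_1)\wedge\dots\wedge x(e_t)\ne0$ if and only if $e_1,\dots,e_t$ are pairwise disjoint.

\begin{lemma}\label{lem-independent}
There are edges $e_1\in M_1,\dots,e_N\in M_N$ such that $x(e_1),\dots,x(e_N)$ are linearly independent and do not span $V$. In particular, $N<D$.
\end{lemma}

\begin{proof}
Suppose that $e_1,\dots,e_j$ have been chosen, and let $W_j$ be the span of their vectors. We claim that there is no $i$ such that $x(e)\in W_j$ for all $e\in M_i$. Otherwise, expanding the non-zero product $\bigwedge_{e\in M_i}x(e)$ gives indices $j_1,\dots,j_t\le j$ with $x(e_{j_1})\wedge\dots\wedge x(e_{j_t})\neq0$. These edges are pairwise disjoint, so the indices are distinct, and we have found a rainbow matching.

Hence for $j<N$ we can choose $e_{j+1}\in M_{j+1}$ with $x(e_{j+1})\notin W_j$, and at the end $W_N\ne V$.
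\end{proof}

This argument is close to the algebraic proofs of the two families theorem and its skew version, due to Lov\'asz \cite{Lovasz} and Frankl \cite{Frankl}.

\subsection{Proof of the upper bounds in Theorem \ref{thm-asymptotic}}

We prove the following more precise statement. The switching step in its proof is a linear-algebraic version of an argument of Daykin and H\"aggkvist \cite{DH}; see also \cite{BDY}.

\begin{theorem}\label{thm-gap}
If $r\ge3$ and $t\ge r^4$, then $N\le\left(1-\frac1{2r^2}\right)D$.
\end{theorem}

\begin{proof}
We may assume $N>D/2$. Fix $e_1,\dots,e_N$ as in Lemma \ref{lem-independent}, and let $W$ be the span of their vectors.

A subspace $H\su U$ has \emph{corank} $s$ if it has codimension $sr$ and, in the partite setting, is a direct sum of subspaces of codimension $s$ in $U_1,\dots,U_r$. Let $V(H)$ be the span of the simple vectors with all factors in $H$, and put
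\[d(H)=\codim\bigl(W+V(H)\bigr)\le D-N,\]
where codimensions are taken in $V$. We will find $H$ with $d(H)\ge D/(2r^2)$.

We index bases of $U$ by the vertices of $K$, with column $c$ a basis of $U_c$ in the partite setting. Such a basis gives a basis of $V$ indexed by the edges of $K$. If $H$ has corank $s$, then in a suitable basis it is spanned by all but $s$ rows, and $V(H)$ is spanned by the edges avoiding those rows. Thus $\codim V(H)\le srD/t$.

Suppose that $H'$ has corank $1$ and $H+H'=U$. Then $H\cap H'$ has corank $s+1$, and there is a basis in which $H$ omits $s$ rows and $H'$ omits one other row. At most $r(r-1)D/(t(t-1))$ edges meet two given rows, so $\codim(V(H)+V(H'))$ is at most $s$ times this number. Since $W+V(H\cap H')$ lies in both $W+V(H)$ and $W+V(H')$, we obtain
\begin{equation}\label{eq-super}
d(H\cap H')\ge d(H)+d(H')-\frac{s\,r(r-1)}{t-1}\cdot\frac Dt.
\end{equation}

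\begin{claim}\label{claim-step}
If $H$ has corank $s<t/r^2$, then there is $H'$ of corank $1$ with $H+H'=U$ and $d(H')\ge\left(1-\frac{r^2+1}t\right)\frac Dt$.
\end{claim}

\begin{proof}
A \emph{frame} is a tuple $(y_1,\dots,y_t)$ of simple vectors with $y_1\wedge\dots\wedge y_t\ne0$, in which some entries are assigned distinct colors. An entry of color $j$ must equal $x(e)$ for some $e\in M_j$, and an uncolored entry must have all its factors in $H$.

Frames exist. Indeed, choose edges from $M_1,M_2,\dots$ in turn, keeping their vectors independent modulo $V(H)$. As $\codim V(H)<D/r<N$, we get stuck at some $M_j$. Then all $x(e)$ with $e\in M_j$ lie in the span of $V(H)$ and the chosen vectors. A non-zero term in the expansion of $\bigwedge_{e\in M_j}x(e)$ is a frame.

Take a frame with as few uncolored entries as possible. There is no rainbow matching, so some entry, say $y_1$, is uncolored. Use the factors of $y_i$ as row $i$ of a basis of $U$, and let $H'$ be spanned by rows $2,\dots,t$. Then $H+H'=U$. Let $W'$ be the span of those $x(e_j)$ for which the color $j$ does not occur in the frame, so $\dim W'\ge \dim W-t$.

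Give the vertices of $K$ distinct powers of $2$ as weights, with the $r$ largest in row $1$, and let the weight of an edge be the sum of the weights of its vertices. Call an edge \emph{leading} if it is the heaviest edge in the support of some vector of $W'$. Edges meeting row $1$ are heavier than all others, so the number of leading edges meeting row $1$ is the dimension of the image of $W'$ in $V/V(H')$. Hence at most $d(H')+t$ edges meeting row $1$ are not leading.

Let $T$ be the set of edges that meet $r$ different rows, one of which is row $1$. Cyclically shifting the columns splits $T$ into orbits of size $r$, and each orbit is a partition of $r$ rows. Suppose that all edges of some orbit are leading, as witnessed by $w_1,\dots,w_r\in W'$. Replace the $r$ corresponding entries of the frame by $w_1,\dots,w_r$. The wedge product remains non-zero: a contributing term picks edges from the supports of $w_1,\dots,w_r$ that partition the same $r$ rows, and comparing total weights shows that only the heaviest edges can do so. Now expand $w_1,\dots,w_r$ in the vectors $x(e_j)$ spanning $W'$. A non-zero term repeats no vector, so it is a frame with fewer uncolored entries, a contradiction.

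Thus every orbit has a non-leading edge, and $d(H')+t\ge|T|/r$. We have $|T|=\binom{t-1}{r-1}r^r$ in the general setting and $|T|=\binom{t-1}{r-1}r!$ in the partite setting. In both cases $|T|/r\ge(1-r^2/t)D/t$. Since $t\le D/t^2$, the claim follows.
\end{proof}

Start with $H=U$, and replace $H$ by $H\cap H'$ a total of $S=\lceil t/r^2\rceil$ times, using Claim \ref{claim-step}. As $S-1\le(t-1)/r^2$, inequality (\ref{eq-super}) shows that the final subspace satisfies
\[d(H)\ge\frac Dt\sum_{s=0}^{S-1}\left(1-\frac{r^2+1}t-\frac{s\,r(r-1)}{t-1}\right)\ge\frac{SD}t\left(1-\frac{r^2+1}t-\frac{r-1}{2r}\right)\ge\frac{SD}{2t}\ge\frac D{2r^2}.\qedhere\]
\end{proof}

\section{Lower bound for all parameters}\label{sect-all}

Let $g(r,t)$ be the largest number of perfect matchings of $K(r,t)$, with repetitions allowed, that have no rainbow perfect matching. This is a lower bound for $F(r,t)$ or $f(r,t)$, according to the setting. The lower bounds in Theorem \ref{thm-main} follow from the next three propositions: use the first if $t<t_0$, and one of the other two if $t\ge t_0$.

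\begin{proposition}\label{prop-small-t}
For all $r,t\ge2$, we have $g(r,t)\ge 4^{2-t}D/t!$.
\end{proposition}

\begin{proposition}\label{prop-small-r}
For all $r\ge3$ and $t\ge5$, we have $g(r,t)\ge e^{-3r/t}D/200$.
\end{proposition}

\begin{proposition}\label{prop-large-r}
There is an absolute constant $t_0\ge5$ such that $g(r,t)\ge D/4000$ whenever $r\ge t\ge t_0$.
\end{proposition}

We will repeatedly use the following observation.

\begin{lemma}\label{lem-marked}
Let $M_1,\dots,M_N$ be perfect matchings of $K$. Suppose that each $M_j$ has $k\ge2$ \emph{marked} edges, which belong to none of the other matchings, and that every perfect matching in $M_1\cup\dots\cup M_N$ contains all marked edges of some $M_j$. Then $g(r,t)\ge(k-1)N$.
\end{lemma}

\begin{proof}
Take $k-1$ copies of each matching. Then every perfect matching in the union contains $k$ edges for which only $k-1$ colors are available.
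\end{proof}

\subsection{Small matching size}

\begin{proof}[Proof of Proposition \ref{prop-small-t}]
For $t=2$, pairing each edge with its complement gives $g(r,2)\ge D/2$. Let $t\ge3$ and $D'=D(r,t-1)$. It suffices to prove that
\begin{equation}\label{eq-peel}
\frac{g(r,t)}D\ge\frac1{4t}\cdot\frac{g(r,t-1)}{D'}.
\end{equation}

Fix a vertex $v$. For each edge $S\ni v$, fix a collection $\mathcal M_S$ of $g(r,t-1)$ perfect matchings of $K-S$ with no rainbow perfect matching. Select each edge through $v$ independently with probability $1/(2D')$. For $M\in\mathcal M_S$, keep the perfect matching $M\cup\{S\}$ if $S$ is selected and every other selected edge meets every edge of $M$.

Each of the $t-1$ edges of $M$ is disjoint from exactly $D'/(t-1)$ edges through $v$. So the second requirement forbids at most $D'$ edges, and $M\cup\{S\}$ is kept with probability at least $1/(4D')$. In some outcome we therefore keep at least $(D/t)\,g(r,t-1)/(4D')$ matchings.

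A rainbow perfect matching for the kept matchings would contain a selected edge $S$. Its other edges are disjoint from $S$, so they can only come from kept matchings $M\cup\{S\}$ with $M\in\mathcal M_S$. They would form a rainbow perfect matching for $\mathcal M_S$, which is impossible. This proves (\ref{eq-peel}).
\end{proof}

\subsection{Small uniformity}

The next construction builds on the idea of pairing up vertices from \cite[Section 4.4]{PSZ}. There, all marked edges meet one of two fixed vertices, which costs a factor of order $t$. We avoid this loss by attaching fixed vertices to the unmarked edges instead.

\begin{proof}[Proof of Proposition \ref{prop-small-r}]
We will partition the vertices into $t-2$ non-empty sets called \emph{tags} and some pairs called \emph{dominoes}. A \emph{filler} is an edge that is a union of one tag and some dominoes. Call an edge $A$ \emph{good} if its vertices lie in $r$ different dominoes, the other ends of these dominoes form an edge $A^*$, and the complement of $A\cup A^*$ can be partitioned into fillers. For each pair $\{A,A^*\}$ of good edges, fix one such perfect matching and mark $A$ and $A^*$.

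A perfect matching in the union of these matchings has exactly $t-2$ fillers, one for each tag. Its two other edges are good and together cover $r$ dominoes, so they have the form $A,A^*$. By Lemma \ref{lem-marked}, it remains to obtain at least $e^{-3r/t}D/100$ good edges.

In the general setting, use tags of size $a\in\{1,2\}$ with $a\equiv r\pmod2$, and pair the other vertices arbitrarily. Any $r$ vertices from different dominoes form a good edge. So the proportion of good edges is
\[\prod_{i=0}^{r-1}\frac{tr-a(t-2)-2i}{tr-i}\ge\left(1-\frac ar-\frac1{t-1}\right)^r\ge e^{-4-3r/t},\]
using that $1-z\ge e^{-2z}$ for $0\le z\le3/4$. This suffices, since $e^4<100$.

In the partite setting, let $r_0\in\{3,4\}$ have the parity of $r$. Group the last $r-r_0$ columns into pairs, and match each pair of columns by $t$ dominoes. In each such pair, $A$ may take one vertex from each column in any of the $t(t-1)$ ways that use different dominoes. The first $r_0$ columns are arranged as follows.
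\begin{itemize}
\item If $r_0=3$, write $t-2=n_1+n_2+n_3$ with summands as equal as possible. For $c\in[3]$, place $n_c$ one-vertex tags in column $c$, and $n_c+1$ dominoes between the other two columns. Let $A$ take one end of one domino of each of the three kinds, with these ends in different columns. There are $2\prod_c(n_c+1)\ge2(t/4)^3$ choices.
\item If $r_0=4$, write $t-2=n_1+n_2$ with summands as equal as possible. Match columns $1,2$ by $n_1$ two-vertex tags and $n_2+2$ dominoes, and columns $3,4$ by $n_2$ such tags and $n_1+2$ dominoes. Let $A$ take one vertex from each column, from four different dominoes. There are $\prod_i(n_i+2)(n_i+1)\ge(2t/5)^4$ choices.
\end{itemize}
In either case the unused dominoes are exactly those needed to complete the tags to fillers. This gives at least $\frac1{40}t^{r_0}(t(t-1))^{(r-r_0)/2}\ge\frac1{40}e^{-r/t}t^r$ good edges.
\end{proof}

\subsection{Large uniformity}

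We now prove Proposition \ref{prop-large-r}. The plan is to choose a random family of $2r$-sets in which a constant proportion of all edges lie in exactly one member, and then to design $t-2$ families of unmarked edges that can only leave a member of this family uncovered. The first step is a deletion argument with isolated candidates, as in \cite[Section 4.2]{PSZ}, but it needs no Behrend-type sets. In this subsection, asymptotic notation refers to $t\to\infty$, uniformly in $r\ge t$.

Put $n=t-2$, and call the vertices $(j,j)$ with $j\in[n]$ \emph{tags}. Let $m=\lceil t^{1/5}\rceil$, and split the array into \emph{zones} $Z_1,\dots,Z_m$, each consisting of $\lfloor t/m\rfloor$ or $\lceil t/m\rceil$ consecutive rows, with the last two rows in $Z_m$. Let $b=r/m+r/m^2$ and $D'=D(r,t-1)$. An ordered pair $(A,B)$ of disjoint edges is \emph{typical} if neither edge contains a tag and each has at most $b$ vertices in each zone.

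\begin{claim}\label{claim-typical}
At least $DD'/10$ of the $DD'$ ordered pairs of disjoint edges are typical.
\end{claim}

\begin{proof}
A uniformly random pair avoids all tags with probability at least $(1-2/(t-1))^{t-2}=e^{-2}-o(1)$. The number of vertices of a random edge in a given zone is binomial or hypergeometric, with mean and variance at most $r/m+r/t$. By Chebyshev's inequality, it exceeds $b$ with probability $O(m^3/r)$. A union bound over both edges and all zones gives $O(m^4/r)=o(1)$.
\end{proof}

Let $\kappa=et$ in the general setting and $\kappa=t$ in the partite setting. Then $e^{-o(r)}\kappa^r\le D'\le\kappa^r$. Define
\[p=\frac{\kappa^{-b}}{100m}\qquad\text{and}\qquad\Lambda=\left\lfloor\frac1{50D'p^m}\right\rfloor.\]
Since $mb=r+r/m$, we have $D'p^m\le1/100$ and
\begin{equation}\label{eq-labels}
\frac1{100}\le\Lambda D'p^m\le\frac1{50},\qquad\Lambda\le\frac{\kappa^{r+r/m}(100m)^m}{D'}=e^{o(r)}.
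\end{equation}
For each \emph{label} $\ell\in[\Lambda]$, each $i\in[m]$ and each $X\su Z_i$, \emph{approve} the triple $(\ell,i,X)$ independently with probability $p$. A \emph{candidate} is a triple $(A,B,\ell)$ such that $A,B$ are disjoint edges and $(\ell,i,(A\cup B)\cap Z_i)$ is approved for all $i$. It is \emph{isolated} if it is the only candidate with first entry $A$, and $(B,A,\ell)$ is the only candidate with first entry $B$.

\begin{claim}\label{claim-isolated}
In some outcome there are at least $D/2000$ isolated candidates $(A,B,\ell)$ with $(A,B)$ typical.
\end{claim}

\begin{proof}
Fix a typical pair and a label, and condition on $(A,B,\ell)$ being a candidate, which has probability $p^m$. The expected number of candidates $(A,B',\ell')$ with $\ell'\ne\ell$ is at most $\Lambda D'p^m\le1/50$.

Next consider triples $(A,B',\ell)$ such that $B'$ differs from $B$ in exactly the zones indexed by $J\ne\emptyset$. Each is a candidate with conditional probability $p^{|J|}$, and there are at most $\kappa^{|J|b}$ of them. In the partite setting, this is because at most $|J|b$ columns can change. In the general setting, it is because these zones have at most $t|J|b$ vertices in total, of which $B'$ takes at most $|J|b$. So the expected number of further candidates with first entry $A$ and label $\ell$ is at most
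\[\sum_{J\ne\emptyset}(\kappa^bp)^{|J|}=\left(1+\frac1{100m}\right)^m-1\le\frac1{50}.\]

The same bounds hold for $B$. Hence $(A,B,\ell)$ is isolated with conditional probability at least $1/2$. By Claim \ref{claim-typical} and (\ref{eq-labels}), the expected count is at least $DD'\Lambda p^m/20\ge D/2000$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-large-r}]
Fix an outcome as in Claim \ref{claim-isolated}. It gives at least $D/4000$ unordered typical pairs $\{A,B\}$, each with a unique label $\ell$, and no edge lies in two of these pairs. We extend each pair to a perfect matching $\{A,B,E_1,\dots,E_n\}$ in which $A$ and $B$ are marked.

Write $L=A\cup B$. For $1\le j<n$, the \emph{$j$-th message} of the pair consists of
\begin{itemize}
\item the label $\ell$ and the numbers $|L\cap Z_1|,\dots,|L\cap Z_m|$;
\item the intersections of $L$ with the zone of row $j$, with the zone of row $j+1$, and with $Z_m$.
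\end{itemize}
For given $j$, the number of possible messages is at most
\[\Lambda(2r+1)^m\sum_{i\le6b}\binom{tr}i\le e^{o(r)}(etm)^{6b}=e^{o(r)}.\]
Fix two disjoint sets of $\lfloor r/2\rfloor$ columns, and let $C_j$ be the first for odd $j$ and the second for even $j$. By the Gilbert--Varshamov bound, $\{0,1\}^{C_j}$ contains $e^{\Omega(r)}$ words with pairwise Hamming distances greater than $r/10$. So we can encode the possible $j$-th messages by distinct such words.

The edges $E_1,\dots,E_n$ are built in three steps.
\begin{itemize}
\item[(i)] Let $E_j$ consist of the vertices of row $j$ outside $L$.
\item[(ii)] Distribute the vertices of the last two rows outside $L$ among $E_1,\dots,E_n$ so that all become edges. In the partite setting this can be done column by column, since $L$ has two vertices in each column.
\item[(iii)] For each $j<n$, let $w$ encode the $j$-th message. Call $c\in C_j$ \emph{erased} if $(j,c)$ or $(j+1,c)$ is a tag or lies in $L$. For each non-erased $c$ with $w_c=1$, exchange the vertices $(j,c)$ and $(j+1,c)$ between $E_j$ and $E_{j+1}$.
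\end{itemize}
No vertex is exchanged twice, since $C_j\cap C_{j+1}=\emptyset$. We obtain a perfect matching in which $E_j$ contains the tag $(j,j)$ and no other tag. In particular, marked edges belong to only one of our matchings. In step (iii), at most $4b+2$ columns of $C_j$ are erased, and every non-erased $c\in C_j$ satisfies
\begin{equation}\label{eq-code}
(j+w_c,c)\in E_j\qquad\text{and}\qquad(j+1-w_c,c)\in E_{j+1}.
\end{equation}

Let $M$ be a perfect matching in the union of our matchings. Because of the tags, $M$ consists of two marked edges $A',B'$ and, for each $j\in[n]$, the edge $E_j$ of some pair. Let $L^j$ be the union of that pair.

We claim that for each $j<n$, the pairs providing $E_j$ and $E_{j+1}$ have the same $j$-th message. Otherwise their codewords differ in more than $r/10>8b+4$ columns, so they differ in a column that is erased for neither pair. By (\ref{eq-code}), $E_j$ and $E_{j+1}$ share a vertex in that column, a contradiction.

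Consequently all $n$ pairs have the same label $\ell$, and the sets $L^j$ have the same size in each zone and the same intersection with $Z_m$. Moreover, $L^j\cap Z_i$ is the same for all rows $j\le n$ in or adjacent to $Z_i$. Let $L^*$ be the union of these common intersections over all $i$. Then $|L^*|=2r$, and $(\ell,i,L^*\cap Z_i)$ is approved for every $i$.

The edge $E_j$ avoids $L^j$, and it lies in rows $j-1,j,j+1$ and the last two rows. On these rows $L^j$ agrees with $L^*$, so $E_j$ avoids $L^*$. Hence $A'\cup B'=L^*$, and $(A',B',\ell)$ is a candidate. As $A'$ belongs to an isolated candidate, $A'$ and $B'$ are the two marked edges of one matching. Lemma \ref{lem-marked} completes the proof.
\end{proof}

\section{Lower bound for large matching size}\label{sect-large}

The lower bounds in Theorem \ref{thm-asymptotic} are trivial for bounded $r$ once $C$ is large. So it suffices to prove the following.

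\begin{theorem}\label{thm-dense}
If $r$ is sufficiently large and $t\ge r^{300}$, then $g(r,t)\ge(1-O(r^{-1/3}))D$.
\end{theorem}

We will apply Lemma \ref{lem-marked} with large $k$ and with almost all edges of $K$ marked. The first ingredient is an $r$-partite version of the coding construction of Alon, Moitra and Sudakov \cite[Section 2.2]{AMS}. We include the short proof.

\begin{lemma}\label{lem-induced}
Let $r\ge2$, let $k=2^a$ with $a\ge1$, and let $p=k^{96}$. There is a set $\mathcal T\su[p]^r$ of size at least $(1-r/k^4)p^r$ and a partition of $\mathcal T$ into classes $\{\tau^1,\dots,\tau^k\}$ such that in each class
\begin{itemize}
\item[(a)] the entries $\tau^1_i,\dots,\tau^k_i$ are distinct for every $i\in[r]$;
\item[(b)] we have $(\tau_1^{\sigma_1},\dots,\tau_r^{\sigma_r})\in\mathcal T$ only if $\sigma_1=\dots=\sigma_r$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Gilbert--Varshamov bound, there is a linear code $\mathcal C\su\mathbb F_2^{8a}$ with $k$ words and minimum distance at least $2a$. Let $\Gamma=\mathbb F_{64}^{8a}$, and let $\Delta\su\Gamma$ consist of the vectors with at least $2a$ zero entries. Then $|\Delta|/|\Gamma|\le2^{8a}64^{-2a}=k^{-4}$.

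Identify $[p]$ with $\Gamma^2$. For $\tau\in[p]^r$, write $\tau_i=(\alpha_i,\beta_i)$ and $\delta_i=\beta_i+\alpha_{i+1}$, with indices modulo $r$. Let $\mathcal T$ consist of the tuples with $\delta_i\notin\Delta$ for all $i$. The size bound follows from a union bound.

Let $w\in\mathcal C$ act on $\mathcal T$ by adding the coordinatewise product $w\delta_i$ to both $\beta_i$ and $\alpha_{i+1}$, for all $i$. This preserves each $\delta_i$, so it is a group action, and we take its orbits as classes. If $w\ne0$, then $w\delta_i\ne0$ because $\delta_i\notin\Delta$. So the orbits have size $k$ and satisfy (a). For (b), suppose that entries $i$ and $i+1$ of a tuple are taken from the images of $\tau$ under distinct words $w$ and $w'$. Then its $i$-th sum is $\delta_i+(w+w')\delta_i$, which vanishes on the support of $w+w'$ and hence lies in $\Delta$.
\end{proof}

The second ingredient is a gadget that forces a perfect matching to choose one set of $k$ marked edges. Gadgets with a similar purpose appear in \cite[Section 3]{PSZ} and \cite{DM}.

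\begin{proof}[Proof of Theorem \ref{thm-dense}]
Let $k$ be the least power of $2$ with $k\ge r^{1/3}$, and take $p$ and $\mathcal T$ from Lemma \ref{lem-induced}. Put
\[u=\lceil\sqrt{kr}\,\rceil,\qquad q=r^4,\qquad m=\lfloor r/3\rfloor,\qquad s=\lceil\sqrt t\,\rceil.\]
For large $r$, we have $k+2m<r$, $k+u\le r$ and $qrp\le r^{38}$. Set aside the following rows:
\begin{itemize}
\item \emph{spare rows} $S_1,\dots,S_k$;
\item \emph{buses} $P_{i,\sigma}$ and $Q_{i,\sigma}$ for $i\in[r]$ and $\sigma\in[m]$, each a list of $s$ rows;
\item \emph{anchor rows} $T_{i,\sigma}$ for $i\in[r]$ and $\sigma\in[r-k-2m]$.
\end{itemize}
These are at most $2r^2s$ rows. Among the other rows choose \emph{main rows}, indexed by $(\lambda,\theta,x)\in[q]\times[p]\times[n]$, with $n$ as large as possible. Then $qpn\ge t-2r^2s-qp\ge(1-r^{-2})t$. We call $\lambda$ the \emph{level} of such a row and of its vertices. The vertex of this row in column $c\equiv\lambda\pmod r$ is \emph{special}.

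\medskip
\textit{The marked edges.} A \emph{pattern} $\ell$ consists of a class $\{\tau^1,\dots,\tau^k\}$ of $\mathcal T$, levels $\lambda_1>\dots>\lambda_r$, and columns $c_1,\dots,c_r$ (distinct in the partite setting), such that
\begin{equation}\label{eq-ballot}
\bigl|\{i\le j: c_i\equiv\lambda_i \pmod r\}\bigr|<\frac j{2u}\qquad\text{for all }j\in[r].
\end{equation}
A pattern $\ell$ and a vector $x\in[n]^r$ define a \emph{block} $\{A_1,\dots,A_k\}$, where $A_\sigma$ consists of the vertices in row $(\lambda_i,\tau_i^\sigma,x_i)$ and column $c_i$, for $i\in[r]$. By Lemma \ref{lem-induced}(a), the $kr$ vertices of a block lie in different rows. Each of its edges determines $\ell$ and $x$, so different blocks have no edge in common. The edges of the blocks will be the marked edges.

To count them, fix the columns and split $[q]$ into $r^3$ intervals of length $r$. Choose $r$ of these intervals, and then one level from each uniformly at random. The $r$ congruences in (\ref{eq-ballot}) hold independently, each with probability $1/r$. The running averages of their indicators form a reverse martingale, so by Doob's maximal inequality (\ref{eq-ballot}) fails with probability at most $2u/r$. Thus there are at least
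\[\left(1-\frac{2u}r\right)\binom{r^3}rr^r\ge\left(1-\frac{2u}r\right)\left(1-\frac1r\right)\frac{q^r}{r!}\]
choices of levels. The number $\nu$ of choices of columns is $r^r$ or $r!$, and in both settings $D\le\nu t^r/r!$. So the number of marked edges is at least
\begin{equation}\label{eq-count}
\left(1-\frac{2u}r\right)\left(1-\frac1r\right)\left(1-\frac r{k^4}\right)\frac{\nu\,(qpn)^r}{r!}\ge\left(1-O(r^{-1/3})\right)D.
\end{equation}

\textit{The matchings.} There are at most $(qrp)^r\le r^{38r}$ patterns, and $r^{38r}t\le s^m$. So we can fix an injection $\psi$ from patterns to $[s]^m$, and an injection $\phi$ from pairs consisting of a pattern and an element of $[n]$ to $[s]^m$.

Given $\ell$ and $x$, we define a \emph{connector} $G_{i,j}$ for each $(i,j)\in[r]^2$. List the following $r$ rows in order:
\begin{itemize}
\item the main rows $(\lambda_i,\tau_i^1,x_i),\dots,(\lambda_i,\tau_i^k,x_i)$;
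\item the rows of $P_{i,1},\dots,P_{i,m}$ specified by the entries of $\phi(\ell,x_i)$;
\item the rows of $Q_{j,1},\dots,Q_{j,m}$ specified by the entries of $\psi(\ell)$;
\item the anchor rows $T_{i,1},\dots,T_{i,r-k-2m}$.
\end{itemize}
From the $\sigma$-th row of this list, $G_{i,j}$ takes the vertex in column $i+j+\sigma$ modulo $r$. The $r^2$ resulting edges partition the union of all listed rows. Now, for each $\sigma\in[k]$ and $i\in[r]$, remove the level-$\lambda_i$ vertex of $A_\sigma$ from the connector containing it. Replace it by the vertex of $S_\sigma$ in column $c_i$ in the partite setting, and in column $i$ in the general setting.

The connectors and $A_1,\dots,A_k$ now partition a union of rows that includes all spare and anchor rows. Adding every other row as an edge gives a perfect matching $M(\ell,x)$. Note that $G_{i,j}$ depends only on $i,j,\ell$ and $x_i$. Marked edges are neither rows nor connectors, so each lies in only one matching $M(\ell,x)$.

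Let $M$ be a perfect matching in the union of all the matchings $M(\ell,x)$. We show in two steps that $M$ contains a block.

\begin{claim}\label{claim-connectors}
The connectors in $M$ are exactly those of a single matching $M(\ell,x)$.
\end{claim}

\begin{proof}
For each $(i,j)$, there is a vertex of $T_{i,1}$ that lies in all connectors with indices $(i,j)$ and in no other available edge. So $M$ has exactly one such connector, defined by some pattern $\ell_{i,j}$ and some $x_{i,j}\in[n]$.

Each bus meets exactly $r$ of these connectors, in one vertex each. All other edges of $M$ that meet the bus are rows, so these $r$ vertices form a row. For the buses $P_{i,\sigma}$, this says that $(\ell_{i,j},x_{i,j})$ does not depend on $j$. For the buses $Q_{j,\sigma}$, it says that $\ell_{i,j}$ does not depend on $i$.
\end{proof}

\begin{claim}\label{claim-block}
The matching $M$ contains the block $\{A_1,\dots,A_k\}$ of this matching $M(\ell,x)$.
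\end{claim}

\begin{proof}
Let $Y=A_1\cup\dots\cup A_k$. Let $X_1,\dots,X_z$ be the main rows that are not edges of $M$ and meet no connector of $M$, listed in non-increasing order of level. The marked edges of $M$ partition $Y\cup X_1\cup\dots\cup X_z$, so there are $k+z$ of them.

Suppose that $z\ge1$. A marked edge meets each row at most once, so $k+z\ge r$ and hence $z\ge u$. The special vertices of $X_1,\dots,X_u$ are covered by at most $u$ marked edges of $M$. Let $B$ be one of these edges, and suppose that it covers $h_B\ge1$ of these special vertices. By (\ref{eq-ballot}), $B$ has more than $2uh_B$ vertices at or above the level of the lowest of them. As the levels within $B$ are distinct, all these vertices lie in $Y\cup X_1\cup\dots\cup X_u$, and at most $u$ of them lie outside $Y$. So $2uh_B<|B\cap Y|+u$. Summing over $B$ gives $2u^2<kr+u^2$, contrary to the choice of $u$.

Thus $z=0$, and the marked edges of $M$ partition $Y$. Each has one vertex on each of the levels $\lambda_1,\dots,\lambda_r$, say in the rows $(\lambda_i,\tau_i^{\sigma_i},x_i)$. Since it is marked, $(\tau_1^{\sigma_1},\dots,\tau_r^{\sigma_r})\in\mathcal T$. By Lemma \ref{lem-induced}(b), it is one of $A_1,\dots,A_k$.
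\end{proof}

By Lemma \ref{lem-marked}, $g(r,t)$ is at least $1-1/k$ times the number of marked edges. The theorem now follows from (\ref{eq-count}).
\end{proof}

\section{Concluding remarks}

All of our constructions consist of perfect matchings on $tr$ vertices. Hence Theorems \ref{thm-main} and \ref{thm-asymptotic} also hold for the version of Problem \ref{problem} in which the matchings are required to be perfect. We have made no attempt to optimize the constants $c$ and $C$.

The order of magnitude of $f(r,t)$ and $F(r,t)$ is now known for all $r\ge3$ and $t\ge2$, but we have determined the leading constant only when $r\to\infty$ and $t\ge r^C$. For fixed $r$ and large $t$, Theorem \ref{thm-asymptotic} places $1-f(r,t)/t^r$ between $1/(2r^2)$ and $O(r^{-1/3})$, and we do not know its true size. In the opposite regime, $f(r,2)=2^{r-1}$ by \cite{AB}, and our constructions for $r\ge t$ never give more than half of the upper bound. It would be interesting to decide whether $f(r,t)/t^r$ can stay above a constant greater than $1/2$ when $t\ge3$ is fixed and $r\to\infty$.

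\begin{thebibliography}{99}

\bibitem{AB} R. Aharoni and E. Berger, \emph{Rainbow matchings in $r$-partite $r$-graphs}, Electron. J. Combin. 16 (2009), R119.

\bibitem{ABKK} R. Aharoni, J. Briggs, J. Kim and M. Kim, \emph{Badges and rainbow matchings}, Discrete Math. 344 (2021), 112363.

\bibitem{Alon} N. Alon, \emph{Multicolored matchings in hypergraphs}, Mosc. J. Comb. Number Theory 1 (2011), 3--10.

\bibitem{AMS} N. Alon, A. Moitra and B. Sudakov, \emph{Nearly complete graphs decomposable into large induced matchings and their applications}, J. Eur. Math. Soc. 15 (2013), 1575--1596; arXiv:1111.0253.

\bibitem{BDY} D. Bal, A. Dudek and Z. B. Yilma, \emph{On the maximum number of edges in a hypergraph with a unique perfect matching}, arXiv:1104.3158.

\bibitem{DH} D. E. Daykin and R. H\"aggkvist, \emph{Degrees giving independent edges in a hypergraph}, Bull. Austral. Math. Soc. 23 (1981), 103--109.

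\bibitem{DM} H. Dell and D. Marx, \emph{Kernelization of packing problems}, arXiv:1812.03155.

\bibitem{Drisko} A. A. Drisko, \emph{Transversals in row-Latin rectangles}, J. Combin. Theory Ser. A 84 (1998), 181--195.

\bibitem{Frankl} P. Frankl, \emph{An extremal problem for two families of sets}, European J. Combin. 3 (1982), 125--127.

\bibitem{GSS} R. Glebov, B. Sudakov and T. Szab\'o, \emph{How many colors guarantee a rainbow matching?}, Electron. J. Combin. 21 (2014), P1.27.

\bibitem{Lovasz} L. Lov\'asz, \emph{Flats in matroids and geometric graphs}, in: Combinatorial Surveys, Academic Press, 1977, 45--86.

\bibitem{CST} D. Munh\'a Correia, B. Sudakov and I. Tomon, \emph{Flattening rank and its combinatorial applications}, Linear Algebra Appl. 625 (2021), 113--125.

\bibitem{PSZ} C. Pohoata, L. Sauermann and D. Zakharov, \emph{Sharp bounds for rainbow matchings in hypergraphs}, arXiv:2212.07580.

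\end{thebibliography}

\end{document}
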